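\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\sltwo}{\mathfrak{sl}_2(\C)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[Algebraic motions of minimal degree]{Algebraic motions of minimal dual quaternion degree with prescribed trajectory}
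\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Schicho and Schr\"ocker proved that a rational space curve of degree $d$ and circularity $c$ is traced by a unique rational motion of minimal dual quaternion degree, and that this degree is $d-c$. They asked what happens for algebraic curves. We prove that in genus $g$ the minimal degree is $d-c+e$ with $0\le e\le\min(g,c)$, that both bounds are sharp, and that the minimal motion is unique if $2e$ is less than the gonality. For a general curve with $g\ge1$ and $c\ge 3g$ we prove that $e\ge 3g/4$ and that the minimal motion is never unique. Every integer between $3g/4$ and $g$ occurs on an open set, for a suitable normalisation. We also answer a second question of the same authors by determining the rational motions that are minimal for none of their trajectories.
\end{abstract}

\maketitle

\section{Introduction}

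\subsection{The problem}
Identify $\R^3$ with the pure quaternions $\operatorname{Im}\HH$. The \emph{Study quadric} in $\PP^7$ consists of the classes of dual quaternions $P+\eps Q$ with $P\bar Q+Q\bar P=0$. A real point of it with $P\neq0$ acts as the displacement
\[
v\longmapsto \frac{Pv\bar P+2P\bar Q}{P\bar P}=PvP^{-1}-2QP^{-1}.
\]

All curves in this paper are irreducible, defined over $\R$, and have infinitely many real points. An \emph{algebraic motion} is a curve on the Study quadric that is not contained in $\{P=0\}$. Its \emph{degree} is its degree in $\PP^7$. It \emph{traces} the algebraic curve $\Gamma\subset\R^3$ if $\Gamma$ is the Zariski closure of the trajectory of the origin. It is \emph{simple} if the resulting map from the motion to $\Gamma$ is birational. Two motions are \emph{equivalent} if they differ by a rotation of the moving frame, that is, by a constant right factor in $\HH^\times$. Uniqueness always means uniqueness up to equivalence.

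Let $\mu(\Gamma)$ be the least degree of an algebraic motion, simple or not, that traces $\Gamma$. Motions attaining it are \emph{minimal}. We write $d$ for the degree of $\Gamma$ and $c$ for its \emph{circularity}, which is half the number of its intersections with the absolute conic, counted with multiplicity. We write $X$ for the smooth projective normalisation of $\Gamma$ and $g$ for its genus.

\subsection{Previous results}
The best previous result known to me is due to Li, Schicho and Schr\"ocker \cite[Theorem 2, Corollary 2]{LSS}: \emph{if $\Gamma$ is rational, the least degree of a rational motion tracing $\Gamma$ is $d-c$, and the rational motion of this degree is unique.} They used it to construct linkages \cite{Kempe}. Later work treats plane and line trajectories \cite{DS1,DS2} and degree drops of trajectories \cite{SSS}, always for rational motions. Degrees and circularities of trajectories of planar algebraic motions are discussed in \cite[Ch.~XI]{BR}. The classical Roberts--Chebyshev theorem, which gives three four-bar motions with the same coupler curve, suggests that uniqueness can fail in genus one.

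The paper \cite{LSS} closes with the following questions, among others.
\begin{enumerate}
\item Does a similar uniqueness statement hold for algebraic curves and algebraic motions?
\item Which rational motions are not minimal for any of their trajectories?
\end{enumerate}
We answer both. I know of no earlier general result on $\mu(\Gamma)$ in positive genus.

\subsection{New results}
Define the \emph{excess} of $\Gamma$ by
\[
e(\Gamma)=\mu(\Gamma)-(d-c).
\]
Let $\gon X$ be the least degree of a nonconstant real rational function on $X$. Let $\Pic^n X$ be the set of isomorphism classes of real line bundles of degree $n$. As $X(\R)\ne\emptyset$, this is the real locus of the Picard variety of degree $n$, a finite disjoint union of $g$-dimensional tori \cite{GH}.

\begin{theorem}\label{t1}
Let $\Gamma\subset\R^3$ be any algebraic curve and let $e=e(\Gamma)$.
\begin{enumerate}
\item[(a)] We have $0\le e\le\min(g,c)$, and some minimal motion is simple.
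\item[(b)] If $2e<\gon X$, in particular if $e=0$, the minimal motion is unique.
\item[(c)] If $e=g$, the classes of simple minimal motions are in natural bijection with $\Pic^{\mu(\Gamma)}X$.
\end{enumerate}
\end{theorem}

For $g=0$ this recovers the theorem of \cite{LSS}, with minimality and uniqueness now holding among all algebraic motions. The proof also gives an exact formula for $\mu(\Gamma)$, namely \eqref{mu} below.

To describe general curves, fix $X$ and let $\sigma$ be complex conjugation on $X(\C)$. Fix a component $X^+$ of $X(\C)\setminus X(\R)$. It meets every conjugate pair of nonreal points. Call $\Gamma$ \emph{ordinary} if each of its branches through a point of the absolute conic meets the plane at infinity with multiplicity one. Then $c$ conjugate pairs $z_j,\sigma z_j\in X(\C)$ lie over the absolute conic. Choose $z_j\in X^+$ and let $\ell_j$ be its image on the conic, which we identify with $\PP^1(\C)$. The \emph{circular datum} $\delta=(z_j,\ell_j)_{j=1}^c$ lies in
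\[
\cD_c=\bigl\{(z_j,\ell_j)_j\in (X^+\times\PP^1(\C))^c : z_i\ne z_j \text{ and } z_i\neq\sigma z_j \text{ for } i\ne j\bigr\}.
\]
This is a manifold of real dimension $4c$. It is connected, since the removed sets have codimension two.

We show in Section~\ref{sdata} that the excess and the set of classes of simple minimal motions depend only on $\delta$, so we write $e(\delta)$. We also show, for $g\ge1$, that every datum comes from a curve of any given degree $d\ge 2c+2g+1$. If $c\ge3g$, a general datum comes from a curve of any given degree $d\ge2c$. Call an integer \emph{typical} if $e(\delta)$ takes this value on a nonempty open subset of $\cD_c$.

\begin{theorem}\label{t2}
Let $X$ have genus $g\ge1$ and let $c\ge3g$.
\begin{enumerate}
\item[(a)] For $\delta$ outside a closed null subset of $\cD_c$ we have $e(\delta)\ge 3g/4$, and the classes of minimal motions form a nonempty compact manifold of dimension $4e(\delta)-3g$. If this dimension is zero, their number is even. In particular, the minimal motion is not unique.
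\item[(b)] The typical values are exactly the integers from $\lceil 3g/4\rceil$ to $\max_{\cD_c}e$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
For every $g\ge1$ there is a curve $X$ of genus $g$ with the following properties.
\begin{enumerate}
\item[(a)] For every $c\ge1$ we have $\max_{\cD_c}e=\min(g,c)$.
\item[(b)] For every $c\ge3g$, the excess takes each of the values $0,1,\dots,g$ on $\cD_c$.
\end{enumerate}
\end{theorem}

So the bounds in Theorems~\ref{t1}(a) and~\ref{t2}(a) are sharp in every genus. For the curve of Theorem~\ref{t3} and $c\ge3g$, the typical values are all the integers in $[3g/4,g]$. We do not determine $\max_{\cD_c}e$ for every individual $X$.

Finally, let $\Lambda\subset\PP^7(\C)$ be the quadric surface $\{P=0,\ Q\bar Q=0\}$.

\begin{theorem}\label{t4}
An algebraic motion with no complex point on $\Lambda$ is the unique minimal motion for the trajectory of a general point. A rational motion is minimal for none of its trajectories if and only if it has a complex point on $\Lambda$.
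\end{theorem}

We reduce the problem to finding line subbundles of maximal degree in a vector bundle. This is a real analogue of a problem studied by Segre and Nagata \cite{Nagata}. The interval property in Theorem~\ref{t2}(b) is inspired by the corresponding property of typical real ranks \cite{BBO}. Theorem~\ref{t3} uses the classical period conditions for functions of modulus one on the boundary of a domain, as in \cite{Ahlfors}.

\subsection{Conventions}
Bundles and sections are real unless stated otherwise. Divisors live on the complex points, and degrees count complex points.

We identify $\HH\otimes\C$ with $M_2(\C)$. Then $P\bar P=\det P$, the quaternion conjugate $\bar P$ is the adjugate matrix, and $\operatorname{Im}\HH\otimes\C=\sltwo$. Complex conjugation becomes $A\mapsto\tau A\tau^{-1}$, where $\tau(u,v)=(-\bar v,\bar u)$. A quaternion $P$ with coefficients in $\R(X)$ is thus a meromorphic matrix function with $P(\sigma z)=\tau P(z)\tau^{-1}$. Since $\det P$ is a sum of four real squares and $X(\R)$ is infinite,
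\begin{equation}\label{aniso}
P\ne0\quad\Longrightarrow\quad\det P\ne0 .
\end{equation}

For a line $\ell\subset\C^2$, let $n_\ell$ be a nonzero nilpotent matrix with kernel $\ell$. Its multiples are the only traceless matrices that kill $\ell$. The map $\ell\mapsto[n_\ell]$ identifies $\PP^1(\C)$ with the absolute conic. For three distinct lines the matrices $n_\ell$ form a basis of $\sltwo$, because three points of a smooth conic are not collinear.

\section{The degree formula and the proof of Theorem \ref{t1}}

Let $x\in\operatorname{Im}\HH\otimes\R(X)$ be the position vector of $\Gamma$, and put $m=d-c$. The order of a matrix at a point is the least order of its entries. For $z\in X(\C)$ put
\[
a_z=\max(0,-\ord_z x),\qquad b_z=\max(a_z,-\ord_z\det x),\qquad B=\sum_z b_z\,z .
\]
Then $d=\sum a_z$. In local homogeneous coordinates $(x_0:x_0x)$ without common zero we have $\ord_zx_0=a_z$. The absolute conic is cut out by $x_0$ and $\det(x_0x)$. As in \cite[Definition 1]{LSS}, the contribution of $z$ to $2c$ is therefore
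\[
\min(a_z,\,2a_z+\ord_z\det x)=2a_z-b_z .
\]
Summing over $z$ and using $a_z\le b_z$, we get
\begin{equation}\label{degB}
\deg B=2m\ge d .
\end{equation}

\begin{lemma}\label{ldeg}
Let $Y$ be the normalisation of a motion of degree $n$ that traces $\Gamma$, and let $k$ be the degree of the induced map $f\colon Y\to X$. Write the motion as $[P+\eps Q]$, where $P,Q\in H^0(Y,L)\otimes\HH$ have no common zero. Let $Z$ be the divisor of common zeros of $\det P$, $P\bar Q$ and $\det Q$. Then
\[
n=km+\tfrac12\deg Z .
\]
A point $y$ lies in $Z$ if and only if $P(y)$ and $Q(y)$ have a common nonzero kernel vector.
\end{lemma}

\begin{proof}
We have $\deg L=n$ and $Q=-\frac12(x\circ f)P$. Hence
\[
(\det P,\ 2P\bar Q,\ 4\det Q)=\det P\cdot(1,\ x\circ f,\ \det (x\circ f)).
\]
By the definition of $B$, this gives
\begin{equation}\label{Zeq}
\operatorname{div}(\det P)=f^*B+Z .
\end{equation}
Taking degrees proves the formula. Up to sign, $\det P$, $\det Q$ and the entries of $P\bar Q$ are the $2\times2$ minors of the $4\times2$ matrix obtained by placing $P$ above $Q$. This proves the last assertion.
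\end{proof}

Define a real vector bundle of rank four on $X$ by
\[
\cE=\{P\in\cO_X\otimes\HH : xP\in\cO_X\otimes\HH\}.
\]
It is stable under right multiplication by $\HH$. Its complexification consists of the matrices whose two columns lie in the complex bundle $E=\{s\in\cO^2:xs\in\cO^2\}$.

\begin{lemma}\label{lE}
The inclusion $E\subset\cO^2$ identifies $\det E$ with $\cO(-B)$. In particular $\deg\cE=-4m$.
\end{lemma}

\begin{proof}
Let $t$ be a local parameter at $z$. By \eqref{aniso} and the Smith normal form, $x=U\diag(t^\alpha,t^\beta)U'$ with $\alpha\le\beta$ and $U,U'$ holomorphic and invertible at $z$. The colength of $E_z$ in $\cO_z^2$ is
\[
\max(0,-\alpha)+\max(0,-\beta)=\max(0,-\alpha,-\alpha-\beta)=b_z .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Let $L$ be a line bundle and $0\ne P\in H^0(\cE\otimes L)$. Since $\bar x=-x$, the dual quaternion $P-\frac12\eps xP$ satisfies the Study condition. It defines a simple motion tracing $\Gamma$. The degree of this motion is $\deg L$ minus the number of common zeros of $P$ and $xP$.

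Conversely, a simple motion of degree $n$ determines a morphism $X\to\PP^7$. So it arises from a pair $(L,P)$ with $\deg L=n$. This pair is unique up to isomorphism, and $L$ is the pullback of $\cO(1)$.

The translation $[1-\frac12\eps x]$ is simple of degree $d$. By Lemma~\ref{ldeg} and \eqref{degB}, a motion that is not simple has degree at least $2m\ge d$. Therefore some minimal motion is simple, and
\begin{equation}\label{mu}
\mu(\Gamma)=\min\{\deg L : H^0(\cE\otimes L)\ne0\}.
\end{equation}
Moreover, the classes of simple minimal motions correspond to the pairs $(L,P\HH)$, where $L\in\Pic^{\mu(\Gamma)}X$ and $P\HH$ is a quaternionic line in $H^0(\cE\otimes L)$. We also note that
\begin{equation}\label{simple}
\text{if $e<m$, then every minimal motion is simple.}
\end{equation}

Lemma~\ref{ldeg} gives $e\ge0$, and the translation gives $e\le c$. By Riemann--Roch and Lemma~\ref{lE},
\begin{equation}\label{RR}
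\chi(\cE\otimes L)=4(\deg L-m+1-g).
\end{equation}
This is positive for $\deg L=m+g$, so $e\le g$.

(b) Some coordinate of $x$ is nonconstant, so $2e<\gon X\le d\le2m$. By \eqref{simple}, all minimal motions are simple. Let $(L_1,P_1)$ and $(L_2,P_2)$ be two of them. Up to sign, each entry of $\bar P_1P_2$ is the determinant of a column of $P_1$ and a column of $P_2$. By Lemma~\ref{lE},
\[
\bar P_1P_2\in H^0\bigl(L_1\otimes L_2(-B)\bigr)\otimes\HH .
\]
This line bundle has degree $2e<\gon X$, so its sections form a space of dimension at most one. Thus $\bar P_1P_2=sh$ with a scalar section $s$ and a constant $h\in\HH$, both nonzero by \eqref{aniso}. Then $P_2=(s/\det P_1)P_1h$, and the two motions are equivalent.

(c) Let $L\in\Pic^{\mu(\Gamma)}X$ and $p\in X(\R)$. By \eqref{mu} we have $H^0(\cE\otimes L(-p))=0$, so $h^0(\cE\otimes L)\le4$. If $e=g$, then \eqref{RR} gives equality for every $L$. So $H^0(\cE\otimes L)$ is a single quaternionic line for every $L$.
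\end{proof}

\begin{example}
The smooth plane cubic $x_1(x_1^2+x_2^2)=1$, $x_3=0$, has $d=3$ and $c=g=1$. A motion of degree at most two is rational and cannot trace it, so $\mu=3$ and $e=1$. For a real affine point $a$ of the cubic put $P=x-a$. Then $xP=-\det(x-a)+a(x-a)$, so $P\in H^0(\cE(B-a))$. The real point at infinity corresponds in the same way to $P=1$. The bundles $\cO(B-a)$, $a\in X(\R)$, are distinct and exhaust $\Pic^3X$. So the translation and the motions $[(1-\frac12\eps x)(x-a)]$ form a complete list of inequivalent minimal motions. Here $2e=\gon X$, so the strict inequality in Theorem~\ref{t1}(b) is needed.
\end{example}

\section{Circular data}\label{sdata}

For $\delta=(z_j,\ell_j)_j\in\cD_c$ put $S=\sum_j(z_j+\sigma z_j)$ and
\[
\cE_\delta=\{P\in\cO_X\otimes\HH : \im P(z_j)\subset\ell_j\text{ for }j=1,\dots,c\}.
\]
This is a real bundle of rank four and degree $-4c$. Its sections also satisfy $\im P(\sigma z_j)\subset\tau\ell_j$, so replacing $(z_j,\ell_j)$ by $(\sigma z_j,\tau\ell_j)$ does not change it.

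Let $\Gamma$ be ordinary with datum $\delta$. At $z_j$ the function $x$ has a simple pole whose residue is a nonzero multiple of $n_{\ell_j}$. So $xP$ is regular there if and only if $\im P(z_j)\subset\ell_j$. At a pole $z$ outside $S$ we have $b_z=2a_z$, so $t^{a_z}x$ is invertible at $z$. Hence
\[
\cE=\cE_\delta(-D),\qquad D=\sum_{z\notin S}a_z\,z,\qquad\deg D=d-2c.
\]
By \eqref{mu}, the excess of $\Gamma$ equals
\begin{equation}\label{edelta}
e(\delta):=\min\{\deg L : H^0(\cE_\delta\otimes L)\neq0\}-c .
\end{equation}
The classes of simple minimal motions correspond to the pairs $(L,P\HH)$ with $\deg L=c+e(\delta)$ and $0\ne P\in H^0(\cE_\delta\otimes L)$.

We shall use the following genericity principle.
\begin{itemize}
\item[(G)] A nonempty Zariski open subset of $(X(\C)\times\PP^1(\C))^{2r}$ contains the configuration $\bigl((w_i,\kappa_i),(\sigma w_i,\tau\kappa_i)\bigr)_{i=1}^r$ for all $(w_i,\kappa_i)_{i=1}^r$ in a dense open set.
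\end{itemize}
Indeed, these configurations form a totally real submanifold of maximal dimension. No proper algebraic subset contains an open piece of it.

\begin{lemma}\label{lreal}
Let $g\ge1$. An ordinary curve with normalisation $X$, datum $\delta$ and degree $d$ exists in each of the following cases:
\begin{enumerate}
\item[(i)] $d\ge2c+2g+1$, and $\delta\in\cD_c$ is arbitrary;
\item[(ii)] $c\ge3g$, $d\ge2c$, and $\delta$ lies in a certain dense open subset of $\cD_c$.
\end{enumerate}
In particular $0\le e(\delta)\le\min(g,c)$ for all $\delta$.
\end{lemma}

\begin{proof}
Let $D=\sum q_i$ be a sum of $d-2c$ distinct real points. Let $x$ be general in the real vector space of those $x\in H^0(\cO(S+D))\otimes\operatorname{Im}\HH$ whose residue at each $z_j$ is a multiple of $n_{\ell_j}$. It suffices to show that all residues of $x$ on $S+D$ are nonzero and that one of them is proportional to no other. The corresponding point at infinity then has a single, unramified preimage in $X$, so $x$ is birational onto its image.

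(i) Since $H^1(\cO(D))=0$, the residues at the $z_j$ can be prescribed. Since $\cO(D)$ is very ample, the residues at any two of the $q_i$ can be prescribed. So for general $x$ all residues are nonzero and those at the $q_i$ are pairwise independent. A real residue is not proportional to a nilpotent one.

(ii) By Serre duality, prescribed principal parts come from a global $x$ if and only if $\sum\operatorname{Res}\tr(\Phi x)=0$ for all $\Phi$ in the $3g$-dimensional space $H^0(\omega)\otimes\sltwo$. Here $\omega$ is the canonical bundle.

The matrices $n_\ell$ span $\sltwo$. So for general $(z,\ell)$, the condition $\tr(\Phi(z)n_\ell)=0$ lowers the dimension of any given nonzero space of forms $\Phi$. Now $2c-2\ge3g$. By (G), for general $\delta$, no nonzero $\Phi$ satisfies these conditions at $c-1$ of the conjugate pairs. This means that the residues at any $c-1$ pairs can be adjusted to compensate for any admissible choice of the remaining residues. Hence a general $x$ has no vanishing residue. Finally, for general $\delta$ the $2c$ lines $\ell_j,\tau\ell_j$ are distinct.
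\end{proof}

\section{Proof of Theorem \ref{t2}}

In this section $g\ge1$ and $c\ge3g$. Since $e(\Gamma)\le g<c\le m$, all minimal motions are simple by \eqref{simple}. From now on $e$ denotes an arbitrary integer with $0\le e\le g$.

\subsection{The incidence manifold}
Let $L\in\Pic^{c+e}X$. Suppose that $w_1,\sigma w_1,\dots,w_r,\sigma w_r$ are distinct and $r\le e$. Then $\deg L-2r\ge2g$, so evaluation
\begin{equation}\label{eval}
H^0(L)\otimes\HH\longrightarrow\bigoplus_{i=1}^r L_{w_i}\otimes_\C M_2(\C)\quad\text{is surjective.}
\end{equation}

Fix $p_0\in X(\R)$ and a real Poincar\'e bundle that is trivial along $p_0$. The spaces $H^0(L)$ form a real vector bundle $V$ of rank $R=c+e+1-g$ over $\Pic^{c+e}X$. Let $F_e$ be the bundle of right quaternionic lines in $V\otimes\HH$. It is a compact manifold of dimension
\[
g+4(R-1)=4c+4e-3g .
\]
Put
\[
I_e=\{(\delta,L,P\HH)\in\cD_c\times F_e : P\in H^0(\cE_\delta\otimes L)\}.
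\]
The projection $\pi_e\colon I_e\to\cD_c$ is proper. A section of $\cE_\delta\otimes L$ is also a section of $\cE_\delta\otimes L(p_0)$. So the image of $\pi_e$ is
\[
U_e=\{\delta:e(\delta)\le e\},
\]
and this set is closed. Locally, $I_e$ is given by the $4c$ real equations
\begin{equation}\label{eqs}
\lambda_jP(z_j)=0\in\C^2,\qquad j=1,\dots,c,
\end{equation}
where $\lambda_j$ is a row vector with kernel $\ell_j$.

\begin{lemma}\label{lsmooth}
The equations \eqref{eqs} have independent differentials at every point of $I_e$. Hence $I_e$ is a manifold of dimension $4c+4e-3g$.
\end{lemma}

\begin{proof}
By \eqref{aniso}, $\operatorname{div}(\det P)=S+Z$ with $Z$ real, effective and of degree $2e$. So the set $J=\{j:z_j\in Z\}$ has at most $e$ elements. By \eqref{eval}, varying $P$ produces arbitrary first-order changes in the equations with $j\in J$.

For $j\notin J$, the zero of $\det P$ at $z_j$ is simple. Choose bases of source and target so that $P(z_j)=\diag(1,0)$, and write $\lambda_j=(u,1)$ with $u$ near $0$. The $j$th equation reads $(uP_{11}+P_{21},\,uP_{12}+P_{22})=0$. Its complex Jacobian determinant with respect to $(u,z_j)$ is $P_{22}'(z_j)=(\det P)'(z_j)\ne0$. So varying $(z_j,\ell_j)$ changes the $j$th equation arbitrarily, and it affects no other equation.
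\end{proof}

\subsection{Proof of part (a)}
Let $\Sigma$ be the union of the sets of critical values of $\pi_0,\dots,\pi_g$. It is closed by properness and null by Sard's theorem. If $4e<3g$, every point of $I_e$ is critical, so $U_e\subset\Sigma$.

Let $\delta\notin\Sigma$ and $e=e(\delta)$. Then $4e\ge3g$. The classes of minimal motions form the fibre $\pi_e^{-1}(\delta)$, which is a nonempty compact manifold of dimension $4e-3g$.

It remains to prove evenness when $4e=3g$. We use Stiefel--Whitney classes \cite{MS}. Let $\gamma$ be the tautological quaternionic line bundle on $F_e$, and put $\gamma^*=\Hom_\HH(\gamma,\HH)$. The real rank four bundle $\gamma^*$ has structure group $\mathrm{Sp}(1)$, whose classifying space is $3$-connected. So its total Stiefel--Whitney class is $1+u$ with $u\in H^4(F_e;\Z/2)$.

The $j$th equation in \eqref{eqs} is right $\HH$-linear in $P$. It takes values in
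\[
L_{z_j}\otimes_\C\Hom_\C(\C^2,\C^2/\ell_j).
\]
The complex lines $L_{z_j}$ form a topologically trivial bundle over $\Pic^{c+e}X$, because $z_j$ can be joined to $p_0$ by a path in $X(\C)$. The second factor is a fixed one-dimensional right $\HH$-module. So for our fixed $\delta$, the equations form a section of $(\gamma^*)^{\oplus c}$ over the $4c$-dimensional manifold $F_e$. This section is transverse to zero, by Lemma~\ref{lsmooth} and because $\delta$ is a regular value. Its number of zeros is therefore congruent modulo $2$ to $\langle u^c,[F_e]\rangle$.

The inclusion $\gamma\subset V\otimes\HH$ is a nowhere vanishing section of $V\otimes_\R\gamma^*$. So the top class of this bundle vanishes. If $v_1,\dots,v_R$ are the formal Stiefel--Whitney roots of $V$, the splitting principle gives
\[
0=\prod_{i=1}^R(u+v_i^4)=\sum_{i=0}^R w_i(V)^4\,u^{R-i}=u^R .
\]
The last equality holds because $V$ comes from a union of tori, and in the mod $2$ cohomology of a torus every class of positive degree has square zero. Finally $R=c+1-g/4\le c$, since $g$ is a positive multiple of $4$. Hence $u^c=0$ and the number of zeros is even. \qed

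\subsection{The differential of the projection}
For $(\delta,L,P\HH)\in I_e$ define the real vector space
\[
\Theta(L,P)=\{\Psi\in\Hom(\cE_\delta\otimes L,\omega):\Psi(P)=0\}.
\]

\begin{lemma}\label{lcorank}
The cokernel of $d\pi_e$ at $(\delta,L,P\HH)$ has the same dimension as $\Theta(L,P)$.
\end{lemma}

\begin{proof}
Put $\cN=(\cE_\delta\otimes L)/\cO_XP$. Consider a first-order deformation of $(L,P)$ with $\delta$ fixed. It is given by a cocycle $h_{\alpha\beta}$ of functions, which deforms $L$, and by local sections $P'_\alpha$ of $\cE_\delta\otimes L$ with $P'_\alpha-P'_\beta=h_{\alpha\beta}P$. Up to isomorphism, such data are exactly the global sections of $\cN$.

The manifold $F_e$ is the quotient of the space of pairs $(L,\R P)$ by the free action of the three-dimensional group $\HH^\times/\R^\times$. Hence $\dim\ker d\pi_e=h^0(\cN)-3$. By Riemann--Roch,
\[
\chi(\cN)=4(e+1-g)-(1-g)=4e-3g+3 .
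\]
By Lemma~\ref{lsmooth}, the cokernel has dimension $h^0(\cN)-3-(4e-3g)=h^1(\cN)$. By Serre duality, $H^1(\cN)^*=\Hom(\cN,\omega)=\Theta(L,P)$.
\end{proof}

\begin{lemma}\label{lsub}
If $4e\ge3g$, then $\pi_e$ is a submersion at some point.
\end{lemma}

\begin{proof}
\emph{Step 1.} Call a configuration $(w_i,\kappa_i)_{i=1}^{2e}$ in $X(\C)\times\PP^1(\C)$ \emph{good} if no nonzero $\Phi\in H^0(\omega)\otimes\sltwo$ satisfies $\Phi(w_i)\kappa_i=0$ for all $i$. This is a Zariski open condition. We show that good configurations exist.

Since $2e\ge\lceil3g/2\rceil$, we can split the indices into three groups of sizes at least $\lfloor g/2\rfloor$, $\lceil g/2\rceil$ and $\lceil g/2\rceil$. Choose three distinct lines with nilpotent matrices $n_1,n_2,n_3$. Let $\kappa_i$ be the $a$th line for $i$ in the $a$th group, and let the $w_i$ be general. Write $\Phi=\sum_a\phi_an_a$. The conditions say that $\phi_a$ vanishes at the points of the two other groups. These are at least $g$ general points, so $\phi_a=0$.

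\emph{Step 2.} By (G) there is a good configuration $\bigl((w_i,\kappa_i),(\sigma w_i,\tau\kappa_i)\bigr)_{i=1}^e$ whose $2e$ points on $X$ are distinct. Fix $L\in\Pic^{c+e}X$. By \eqref{eval} there is $P_0\in H^0(L)\otimes\HH$ with $\ker P_0(w_i)=\kappa_i$ for all $i$.

The condition that $\det P$ has only simple zeros is Zariski open in $H^0(L)\otimes M_2(\C)$. It holds for a general diagonal matrix, because $L$ has no base points. So it holds for real $P$ arbitrarily close to $P_0$. For such $P$, the section $\det P$ has a zero near each $w_i$, and the kernel of $P$ at this zero is near $\kappa_i$. These zeros and kernels, with their conjugates, still form a good configuration. We rename them $(w_i,\kappa_i)$.

Real zeros of a sum of squares have even order, so $\det P$ has none. Its remaining $2c$ zeros therefore form pairs $z_j,\sigma z_j$ with $z_j\in X^+$. Putting $\ell_j=\im P(z_j)$ gives a point $(\delta,L,P\HH)\in I_e$.

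\emph{Step 3.} Let $\Psi\in\Theta(L,P)$, extended $\C$-linearly. Define $\Phi\in H^0(\omega)\otimes M_2(\C)$ by
\[
\Psi(Ph)=\tr(\Phi h)\qquad\text{for all }h\in M_2(\C).
\]
Then $\tr\Phi=\Psi(P)=0$. Let $(w,\kappa)$ be one of the $2e$ members of our configuration, and let $t$ be a local parameter at $w$. If $\im h\subset\kappa$, then $Ph/t$ is regular at $w$. As $w\notin S$, it is a local complex section of $\cE_\delta\otimes L$. Hence $\tr(\Phi(w)h)=0$ for all such $h$, which means $\Phi(w)\kappa=0$.

The configuration is good, so $\Phi=0$. Since $P$ is generically invertible, $\Psi=0$. Lemma~\ref{lcorank} now applies.
\end{proof}

\subsection{Proof of part (b)}
Let $e_0=\lceil3g/4\rceil$. By (a), the closed set $U_{e_0-1}$ is null, so no smaller integer is typical. By Lemma~\ref{lsub}, $U_{e_0}$ has interior points. Hence $e_0$ is typical.

Now let $e_0\le e<\max_\delta e(\delta)$. We show that $e+1$ is typical. The interior and the complement of $U_e$ are both nonempty open sets.

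Let $T\subset\cD_c$ be the image of the set where $d\pi_e$ has rank at most $4c-2$. All our spaces and maps are semialgebraic, so the semialgebraic Sard theorem \cite{BCR} gives $\dim T\le4c-2$. Therefore $\cD_c\setminus T$ is dense and connected. It follows that it contains a boundary point $\delta$ of $U_e$.

As $U_e$ is closed, $\delta$ has a preimage $(\delta,L,P\HH)\in I_e$. As $\delta\notin T$, Lemma~\ref{lcorank} gives $\dim\Theta(L,P)\le1$. For $p\in X(\R)$, regard $P$ as a section of $\cE_\delta\otimes L(p)$. Then $\Theta(L(p),P)$ consists of the elements of $\Theta(L,P)$ that vanish at $p$. It is zero for general $p$.

So $\pi_{e+1}$ is a submersion at a point over $\delta$, and $U_{e+1}$ contains an open neighbourhood of $\delta$. This neighbourhood meets the open complement of $U_e$. On the intersection the excess is $e+1$. \qed

\section{Proof of Theorem \ref{t3}}

\subsection*{The curve}
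Fix distinct points $\zeta_1,\dots,\zeta_g$ of the open unit disc. Let $\Omega$ be the unit disc minus the closed discs of small radius $\rho$ about these points. Let $X$ be the Schottky double of $\Omega$. It is a real curve of genus $g$ with $X(\R)=\partial\Omega$, and we take $X^+=\Omega$.

Let $\eta_j$ be the harmonic function on $\Omega$ that equals $1$ on the $j$th small circle and $0$ on the other boundary circles. By the maximum principle,
\[
0\le\eta_j(z)\le\frac{\log(2/|z-\zeta_j|)}{\log(2/\rho)} .
\]
So $\eta_j\to0$ uniformly outside any neighbourhood of $\zeta_j$ as $\rho\to0$. We fix $\rho$ so small that
\begin{equation}\label{one}
\text{for each $z\in\Omega$, at most one index $j$ has $\eta_j(z)>\tfrac1{8g}$.}
\end{equation}
Choose $p_j\in\Omega$ with $\eta_j(p_j)=\frac12$. These points are distinct by \eqref{one}.

\subsection*{Period conditions}
Define homomorphisms $\psi_j$ from divisors on $X(\C)$ to $\R/\Z$ by
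\[
\psi_j(z)=\eta_j(z),\quad\psi_j(\sigma z)=-\eta_j(z)\quad(z\in\Omega),\qquad\psi_j(z)=0\quad(z\in X(\R)).
\]
Write $\|\cdot\|$ for the distance to $0$ in $\R/\Z$. We claim that
\begin{equation}\label{period}
\psi_j(\operatorname{div}s)=0\quad\text{for every nonzero complex section $s$ of a real line bundle.}
\end{equation}
Let $s^\sigma$ be the conjugate section. The meromorphic function $f=s/s^\sigma$ has modulus one on $\partial\Omega$, and $\psi_j(\operatorname{div}s)$ is the class of $\sum_{z\in\Omega}\ord_z(f)\,\eta_j(z)$. Apply Green's formula to $\eta_j$ and $\log|f|$. It shows that $2\pi$ times this sum is the flux of $\log|f|$ through the $j$th small circle. By the Cauchy--Riemann equations, this flux is, up to sign, the change of $\arg f$ along the circle. It lies in $2\pi\Z$, which proves \eqref{period}.

\subsection*{A lower bound}
Let $A$ be an effective divisor of degree $c$ such that $A+\sigma A$ is reduced. Attach the line $\ell=\C(1,0)$ to every point of $A$, and the line $\tau\ell$ to every point of $\sigma A$. Selecting the points in $X^+$ gives a datum $\delta_A\in\cD_c$. We claim that, for $0\le r\le g$,
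\begin{equation}\label{lower}
A=p_1+\dots+p_r+A'\ \text{ with }\ \|\psi_j(A')\|\le\tfrac18\text{ for all }j\quad\Longrightarrow\quad e(\delta_A)\ge r .
\end{equation}
Take $0\neq P\in H^0(\cE_{\delta_A}\otimes L)$ with $\deg L=c+e(\delta_A)$. The second row of $P$ vanishes on $A$, and it is not identically zero by \eqref{aniso}. A nonzero entry of it has divisor $A+G$, where $G$ is effective of degree $e(\delta_A)\le g$. For $j\le r$, \eqref{period} and \eqref{one} give
\[
\|\psi_j(G)\|=\|\psi_j(A)\|\ge\frac12-\frac{r-1}{8g}-\frac18>\frac14 .
\]
So for each $j\le r$, some point $w$ of $G$ has $\|\psi_j(w)\|>\frac1{4g}$. By \eqref{one}, different indices $j$ require different points $w$. Hence $\deg G\ge r$, which proves \eqref{lower}.

\subsection*{Conclusion}
(a) Put $r=\min(g,c)$. Let $A'$ consist of $c-r$ distinct points of $\Omega$ so close to the unit circle that \eqref{lower} applies. Then $e(\delta_A)\ge r$. The opposite inequality holds for all data by Lemma~\ref{lreal}.

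(b) Let $0\le r\le g$, and let $L'$ be a real line bundle of degree $c-r\ge2g$. It has no base points. The pairs $(s,s^\sigma)$ are Zariski dense among all pairs of complex sections of $L'$. So we can choose $s$ such that $ss^\sigma$ has only simple zeros, none of them at a point $p_j$.

Put $A=p_1+\dots+p_r+\operatorname{div}s$. By \eqref{period} and \eqref{lower}, $e(\delta_A)\ge r$. On the other hand, $P=\diag(s^\sigma,s)$ is a real section of $\cE_{\delta_A}\otimes L$, where
\[
L=L'\Bigl(\sum_{j\le r}(p_j+\sigma p_j)\Bigr)
\]
has degree $c+r$. So $e(\delta_A)=r$. \qed

\section{Proof of Theorem \ref{t4}}

Let $M$ be an algebraic motion with normalisation $Y$. Write it as $[P+\eps Q]$, where $P$ and $Q$ have no common zero. Taking $v\in\R^3$ as the origin of the moving frame replaces $Q$ by $Q_v=Q-\frac12Pv$. The trajectory of $v$ is $x_v=-2Q_vP^{-1}$. It is nonconstant for general $v$. Whenever it is nonconstant, let $Z_v$ be the divisor of Lemma~\ref{ldeg}. Only the finitely many zeros $y$ of $\det P$ can lie in $Z_v$, and there are two cases.
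\begin{itemize}
\item If $P(y)=0$, then $y\in Z_v$ if and only if $\det Q(y)=0$, that is, if and only if $y$ maps to $\Lambda$. This does not depend on $v$.
\item If $P(y)$ has rank one and kernel $\C s$, then $y\in Z_v$ if and only if $P(y)vs=2Q(y)s$. The linear map $v\mapsto P(y)vs$ is nonzero, because $\R^3$ spans $\sltwo$ and $\sltwo s=\C^2$. So $y\notin Z_v$ for general $v$.
\end{itemize}

Suppose that $M$ is rational and meets $\Lambda$. Let $x_v$ be nonconstant. Then $Z_v\ne0$, so by Lemma~\ref{ldeg} the degree of $M$ exceeds the value $d-c$ of this trajectory. The trajectory has genus zero, so $M$ is not minimal for it, by Theorem~\ref{t1}(a).

Now suppose that $M$ is any algebraic motion that misses $\Lambda$. Then $Z_v=0$ for general $v$. We show that $x_v$ is also birational onto its image for general $v$.

Fix a general point $y_0\in Y(\C)$. The affine map $v\mapsto x_v'(y_0)$ is not identically zero, so $x_v$ is unramified at $y_0$ for general $v$. By \eqref{Zeq} and $Z_v=0$, each zero of $\det P$ is a pole of $x_v$, so it is not mapped to $x_v(y_0)$. Every other point $y\ne y_0$ gives a complex displacement different from that of $y_0$.

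Two different complex displacements agree at most on a line. Indeed, a nontrivial translation has no fixed point, and a nonscalar $2\times2$ matrix has a one-dimensional centraliser in $\sltwo$. As $y$ varies on a curve, these lines lie in a proper algebraic subset of $\C^3$. So for general $v\in\R^3$, the point $x_v(y_0)$ has a single, unramified preimage, and $x_v$ is birational onto its image.

Lemma~\ref{ldeg}, with $k=1$ and $Z=0$, now gives $\deg M=d-c$ for the trajectory of a general point. By Theorem~\ref{t1}(a) and (b), $M$ is the unique minimal motion of this trajectory. \qed

\end{document}
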